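\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pro}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\dv}{div}

\begin{document}
\title{\textbf{A short proof of the classification theorem for the higher order critical Choquard equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Huang and Niu on the equation
\[
(-\Delta)^{\frac n2}u=\Big(|x|^{-\mu}*e^{\frac{2n-\mu}{2}u}\Big)e^{\frac{2n-\mu}{2}u}\quad\text{in }\R^n,\qquad n\ge2,\quad 0<\mu<n.
\]
The theorem says that if $e^{\frac{2n-\mu}{2}u}$ and the right-hand side are integrable, and $u=o(|x|^2)$ when $n\ge3$, then
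\[
u(x)=\ln\frac{c_{n,\mu}\,\eps}{|x-x_0|^2+\eps^2}.
\]
We lift $u$ to the sphere, put a center of mass at the origin, and show that a Lipschitz-type constant $L$ of the lifted function satisfies $L\le(1-\theta)L$ with $\theta>0$. This inequality replaces the continuation argument and the calculus lemmas of the method of moving spheres.
\end{abstract}

\section{Introduction}
This paper concerns the Choquard equation
\begin{equation}\label{eq}
(-\Delta)^{\frac n2}u(x)=e^{pu(x)}\int_{\R^n}\frac{e^{pu(y)}}{|x-y|^\mu}\,dy\quad\text{in }\R^n,\qquad p:=n-\frac\mu2,
\end{equation}
with $n\ge2$ and $0<\mu<n$. We consider solutions $u\in C^n(\R^n)$ such that
\begin{equation}\label{B}
\int_{\R^n}e^{pu}\,dx<\infty,\qquad \int_{\R^n}\int_{\R^n}\frac{e^{pu(x)}e^{pu(y)}}{|x-y|^\mu}\,dy\,dx<\infty,\tag{B}
\end{equation}
and
\begin{equation}\label{growth}
u(x)=o(|x|^2)\quad\text{as }|x|\to\infty,\qquad\text{if }n\ge3.
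\end{equation}
For odd $n$, the left-hand side of \eqref{eq} means $(-\Delta)^{\frac12}w$ with $w=(-\Delta)^{\frac{n-1}2}u$. As usual, this presupposes $\int|w|(1+|x|)^{-n-1}dx<\infty$. The equation may then be read in distributions or pointwise (see Remark \ref{odd}).

Geometrically, the right-hand side of \eqref{eq} is the $Q$-curvature density of the metric $e^{2u}|dx|^2$, and \eqref{B} says that a weighted volume and the total curvature are finite. The classification asserts that this metric is round.

The study of uniqueness for Choquard equations goes back to Lieb \cite{Lieb}; see also Ma and Zhao \cite{MZ}. Positive solutions with the critical power nonlinearity were classified in \cite{DY,GHPS}. Yang and Yu \cite{YY} treated \eqref{eq} for $n=2$ and $\mu<1$. Huang and Niu \cite{HN} settled all $n\ge2$ and $0<\mu<n$, and the published version is \cite{Niu}. Related classifications for exponential nonlinearities are due to Gluck \cite{Gl} and to Guo and Peng \cite{GP}. Chen and Deng \cite{CD} reduce a class of weak solutions in $\R^4$ to the theorem of \cite{Niu}. They also describe overlapping work of Gluck and Marasinghe, which we know only through their account.

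Let $\beta_n=\frac12(n-1)!\,|\Sn|$, so that $(-\Delta)^{\frac n2}\ln\frac1{|x|}=\beta_n\delta_0$. Put
\[
v(x)=\frac1{\beta_n}\int_{\R^n}\frac{e^{pu(y)}}{|x-y|^\mu}\,dy,\qquad m=ve^{pu},\qquad\alpha=\int_{\R^n}m\,dx\in(0,\infty).
\]
Then \eqref{eq} reads $(-\Delta)^{\frac n2}u=\beta_nm$. The first step is to pass to an integral equation.

\begin{thm}\label{T1}
Let $u\in C^n$ satisfy \eqref{eq}, \eqref{B} and \eqref{growth}. Then there is a constant $C$ such that
\begin{equation}\label{int}
u(x)=\int_{\R^n}\ln\frac{\sqrt{1+|y|^2}}{|x-y|}\,m(y)\,dy+C.
\end{equation}
\end{thm}

The second step describes $u$ at infinity.

\begin{thm}\label{T2}
Under the same assumptions $\alpha=2$, and stereographic projection turns $u(x)+\ln(1+|x|^2)$ into a Lipschitz function on $\Sn$.
\end{thm}

These two facts lead to the main theorem.

\begin{thm}[Huang and Niu]\label{T3}
Let $n\ge2$ and $0<\mu<n$, and let $u\in C^n$ satisfy \eqref{eq}, \eqref{B} and \eqref{growth}. Then there are $x_0\in\R^n$ and $\eps>0$ such that
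\[
u(x)=\ln\frac{c_{n,\mu}\,\eps}{|x-x_0|^2+\eps^2}.
\]
Here $c_{n,\mu}=2\big((n-1)!/I_\mu\big)^{\frac1{2n-\mu}}$, where $I_\mu=\int_{\Sn}|\xi-\eta|^{-\mu}d\eta$ for any $\xi\in\Sn$.
\end{thm}

Our contribution is the proof. The argument of \cite{HN} bounds $u$ and $v$ from above, finds their asymptotics, estimates their gradients, and then obtains $\alpha=2$ from a Pohozaev identity. This is delicate when $\mu\ge n-1$, because $\nabla v$ is then a singular integral. After that, spheres are started about every center and moved to a critical radius. The strong maximum principle and the Hopf lemma give symmetry at that radius, and two calculus arguments identify $u$.

We shorten both parts. First, we test the equation with a compactly supported vector field and symmetrize before taking any limit. This gives $\alpha=2$ from integrability alone, without differentiating $v$. The problem then lives on the compact sphere, where the inequalities of Jensen and H\"older give all the regularity we need.

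Second, and this is the main point, we use spheres of only one radius. For the lifted solution $U$, let
\[
L=\sup_{\xi\ne\eta}\frac{2\sinh\frac12\big(U(\xi)-U(\eta)\big)}{|\xi-\eta|}.
\]
If $L>0$, this definition already says that $U$ lies below its Kelvin transform inside every sphere of radius $1/L$ orthogonal to $\Sn$. When $e^{(n+1)U}$ has its center of mass at the origin, the equation improves this comparison by a uniform amount. This lowers $L$, which is absurd. Hence $U$ is constant.

Several ingredients are borrowed. Theorem \ref{T1} is in \cite{HN}, and our proof uses the decomposition into a potential and a polynomial familiar from \cite{Lin,Mar,Hy}. The Pohozaev identity for logarithmic kernels comes from Xu \cite{Xu}, and its use for \eqref{eq} from \cite{HN}. The bounded symmetrized kernel in our version is the device used in the weak vorticity formulation of the Euler equations \cite{Sch}. The use of Jensen's inequality is that of Brezis and Merle \cite{BM}. Formulas \eqref{dV} and \eqref{dU} are the usual reflection identities of moving planes and spheres \cite{LZ,CLO,Li,Xu}; for Kelvin transforms on $\Sn$ see \cite{JLX}. The link between Kelvin comparisons and Lipschitz bounds appears in the gradient estimates of Li and Li \cite{LL} and of Li and Nguyen \cite[Appendix A]{LN}. Two-point functions are a standard tool in regularity theory \cite{IL}. Fixing a center of mass by a conformal map goes back to Hersch \cite{He}, and Frank and Lieb \cite{FL} used it to identify the Hardy--Littlewood--Sobolev optimizers. We are not aware of an earlier classification proof that combines these ideas as in Section 3.

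Nothing in the proof requires $\mu>0$. For $\mu=0$, equation \eqref{eq} becomes $(-\Delta)^{\frac n2}u=(n-1)!\,e^{nu}$ after a constant is added to $u$. So we also recover the classification theorems of \cite{CL,Lin,WX,Xu} for this equation under \eqref{growth}.

Section 2 contains the proofs of Theorems \ref{T1} and \ref{T2}, and Section 3 the proof of Theorem \ref{T3}.

\section{Preliminaries}
From now on $u$ satisfies the assumptions of Theorem \ref{T3}. Since $e^{pu}$ is continuous and integrable and $\mu<n$, the function $v$ is locally bounded. Thus $m\in L^1\cap L^\infty_{\rm loc}$. It follows that the integral in \eqref{int} defines a function $J\in C^1(\R^n)$, with
\begin{equation}\label{grad}
\nabla J(x)=-\int_{\R^n}\frac{x-y}{|x-y|^2}\,m(y)\,dy.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $R\ge2$ and $x\in B_R$. The absolute value of the kernel in \eqref{int} is at most a universal constant if $|y|\ge2R$, and at most $\ln(3R)+\big|\ln|x-y|\big|$ if $|y|<2R$. So its integral over $x\in B_R$ is $O(R^n\ln R)$ uniformly in $y$, and
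\begin{equation}\label{Jbound}
\int_{B_R}|J|\le CR^n\ln R.
\end{equation}

We claim that $H=u-J$ is harmonic. For $n=2$ this is Weyl's lemma. For $n\ge3$, both $u$ and $J$ are tempered distributions. Take $\psi$ with $\widehat\psi\in C_c^\infty(\R^n\setminus\{0\})$, and let $\varphi=(-\Delta)^{-\frac n2}\psi$. Then $\varphi$ and $(-\Delta)^{\frac12}\varphi$ are Schwartz functions, and
\[
\int u\psi=\beta_n\int m\varphi=\int J\psi.
\]
The first equality is \eqref{eq} tested with $\varphi$. The second follows from Fubini's theorem, $\int\psi=0$, and the formula for the fundamental solution. Thus $\widehat H$ is supported at the origin, and $H$ is a polynomial. By \eqref{growth} and \eqref{Jbound} we have $\int_{B_R}|H|=o(R^{n+2})$, so its degree is at most one. This proves the claim.

Now $pu^+\le e^{pu}\in L^1$. The mean value property and \eqref{Jbound} therefore give
\[
\int_{B_R}|H|=2\int_{B_R}H^+-|B_R|H(0)\le CR^n\ln R.
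\]
Since $|\nabla H(x)|\le CR^{-n-1}\int_{B_R}|H|$ for $R>2|x|$, the function $H$ is constant.
\end{proof}

\begin{rem}\label{odd}
For odd $n$ we used $\int w\,(-\Delta)^{\frac12}\varphi=\beta_n\int m\varphi$ for Schwartz functions $\varphi$. This follows by density from the case $\varphi\in C_c^\infty$, since $\sup(1+|x|)^{n+1}|(-\Delta)^{\frac12}\varphi|$ is controlled by Schwartz seminorms.

A pointwise solution, in the principal value sense, is also a distributional one. Indeed, splitting $e^{pu}$ with a cutoff shows that $v,m\in C^2$. Given a ball $B$, let $\tilde w$ be the Poisson integral of $w$ plus the Green potential of $\beta_nm$, both for $(-\Delta)^{\frac12}$ on $B$. Then $\tilde w$ is continuous, equals $w$ outside $B$, and solves $(-\Delta)^{\frac12}\tilde w=\beta_nm$ in $B$ classically, hence in distributions (see \cite{Bu}). The singular integral $(-\Delta)^{\frac12}(w-\tilde w)$ cannot vanish at a positive maximum or a negative minimum of $w-\tilde w$. So $w=\tilde w$.
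\end{rem}

Next we compute the total mass.

\begin{lemma}\label{mass}
We have $\alpha=2$.
\end{lemma}
\begin{proof}
Write $f=e^{pu}$. For $X\in C_c^\infty(\R^n;\R^n)$, set
\[
K(x,y)=\frac{(X(x)-X(y))\cdot(x-y)}{|x-y|^2},\qquad\text{so that}\quad|K|\le\|DX\|_\infty.
\]
By Theorem \ref{T1} and \eqref{grad}, symmetrizing in $x$ and $y$ gives
\begin{equation}\label{P1}
\int v\,\dv(fX)=\int m\,(\dv X+pX\cdot\nabla u)=\int m\,\dv X-\frac p2\iint K\,m(x)m(y)\,dx\,dy.
\end{equation}
Fubini's theorem applies because $|x|^{-1}*m$ is locally bounded.

To compute the left-hand side in another way, let $k_\delta(x)=(|x|^2+\delta)^{-\mu/2}$. Integrating by parts and symmetrizing,
\[
\int(k_\delta*f)\,\dv(fX)=\frac\mu2\iint K\,\frac{|x-y|^2}{|x-y|^2+\delta}\,k_\delta(x-y)f(x)f(y)\,dx\,dy.
\]
By \eqref{B} and the local boundedness of $v$, dominated convergence applies as $\delta\to0^+$. Comparing the result with \eqref{P1}, we obtain
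\[
\int m\,\dv X=\frac p2\iint K\,m(x)m(y)\,dx\,dy+\frac{\mu}{2\beta_n}\iint K\,\frac{f(x)f(y)}{|x-y|^\mu}\,dx\,dy.
\]
Take $X(x)=\chi(x/R)\,x$, where $\chi\in C_c^\infty$ equals $1$ near the origin. Then $\|DX\|_\infty$ does not depend on $R$, while $\dv X\to n$ and $K\to1$ pointwise as $R\to\infty$. Dominated convergence gives
\[
n\alpha=\frac p2\alpha^2+\frac\mu2\alpha.
\]
Since $n-\frac\mu2=p$ and $\alpha>0$, we conclude that $\alpha=2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
Let $\rho(x)=\frac2{1+|x|^2}$. Identify $x\in\R^n$ with the point $\xi=(\rho(x)x,\,1-\rho(x))$ of $\Sn\subset\R^{n+1}$, and likewise $y$ with $\eta$. Then
\[
|\xi-\eta|^2=\rho(x)\rho(y)|x-y|^2,\qquad d\xi=\rho^n\,dx.
\]
Define
\[
U=u-\ln\rho,\qquad V=\rho^{-\mu/2}v,\qquad M=\rho^{-n}m=Ve^{pU}.
\]
The kernel in \eqref{int} equals $\ln\frac{\sqrt2}{|\xi-\eta|}+\frac12\ln\rho(x)$. Since $\alpha=2$, we get
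\begin{equation}\label{sys}
\left\{
\begin{aligned}
U(\xi)&=\int_{\Sn}\ln\frac2{|\xi-\eta|}\,M(\eta)\,d\eta+C,\qquad\int_{\Sn}M=2,\\
V(\xi)&=\frac1{\beta_n}\int_{\Sn}\frac{e^{pU(\eta)}}{|\xi-\eta|^\mu}\,d\eta.
\end{aligned}
\right.
\end{equation}
We use these formulas to define $U$ and $V$ at the north pole.

Given $q\ge1$, choose $k>0$ with $\int_{\Sn}(M-k)^+=1/q$. The logarithmic potential of $\min(M,k)$ is bounded. Jensen's inequality for the probability measure $q(M-k)^+d\eta$ therefore yields
\[
e^{qU(\xi)}\le C\int_{\Sn}\frac{(M(\eta)-k)^+}{|\xi-\eta|}\,d\eta.
\]
The right-hand side is integrable in $\xi$, because $n\ge2$. Thus $e^U\in L^q(\Sn)$ for all $q<\infty$. As $\mu<n$, H\"older's inequality shows that $V$ is bounded. So $M\in L^q(\Sn)$ for all $q<\infty$, and $U$ is bounded. Finally, $|\ln s-\ln t|\le|s-t|(s^{-1}+t^{-1})$ and H\"older's inequality give
\[
|U(\xi)-U(\xi')|\le2|\xi-\xi'|\sup_{\zeta\in\Sn}\int_{\Sn}\frac{M(\eta)}{|\zeta-\eta|}\,d\eta\le C|\xi-\xi'|.\qedhere
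\]
\end{proof}

\section{Spheres of one radius}
In this section we normalize the solution and show that $U$ is then constant.

By the definitions of $U$ and $\xi$,
\[
e^{(n+1)U}d\xi=\frac{1+|x|^2}2\,e^{(n+1)u}dx,\qquad
\xi\,e^{(n+1)U}d\xi=\Big(x,\frac{|x|^2-1}2\Big)e^{(n+1)u}dx.
\]
Since $U$ is bounded, $e^{(n+1)u}dx$ is a multiple of a probability measure with finite second moment. Let $x_0$ be the mean of this probability measure, and let $\eps^2>0$ be the mean of $|x-x_0|^2$. The function $u(x_0+\eps x)+\ln\eps$ again satisfies \eqref{eq}, \eqref{B} and \eqref{growth}, and its two means are $0$ and $1$. Replacing $u$ by this function, we may assume that
\begin{equation}\label{center}
\int_{\Sn}\xi\,e^{(n+1)U(\xi)}\,d\xi=0.
\end{equation}

Let $\lam>0$, and let $a\in\R^{n+1}$ satisfy $|a|^2=1+\lam^2$. For $\xi\in\Sn$, put
\[
j(\xi)=\frac{\lam^2}{|\xi-a|^2},\qquad\xi^*=a+j(\xi)(\xi-a),\qquad h(\xi)=1-\frac1{j(\xi)}=\frac{2(a\cdot\xi-1)}{\lam^2}.
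\]
The map $\xi\mapsto\xi^*$ is the inversion in $\partial B_\lam(a)$. Since $\lam^2$ is the power of $a$ with respect to $\Sn$, the line through $a$ and $\xi$ meets $\Sn$ exactly in $\xi$ and $\xi^*$. The inversion exchanges the caps
\[
\Sigma_a=\{\xi\in\Sn:j(\xi)>1\}\quad\text{and}\quad\{\xi\in\Sn:j(\xi)<1\},
\]
and its Jacobian on $\Sn$ is $j^n$. Hence, for integrable $F$,
\begin{equation}\label{fold}
\int_{\Sn}F=\int_{\Sigma_a}\big(F(\eta)+j(\eta)^nF(\eta^*)\big)\,d\eta.
\end{equation}
On $\Sigma_a$ we have $0<h<1$. For $\xi,\eta\in\Sigma_a$, let
\[
D=\big(|\xi-\eta|^2+\lam^2h(\xi)h(\eta)\big)^{1/2}>|\xi-\eta|.
\]
Expanding the squares about $a$ gives
\begin{equation}\label{dist}
|\xi^*-\eta|^2=j(\xi)D^2,\qquad|\xi-\eta^*|^2=j(\eta)D^2,\qquad|\xi^*-\eta^*|^2=j(\xi)j(\eta)|\xi-\eta|^2.
\end{equation}
Define the Kelvin transforms
\[
U_a(\xi)=U(\xi^*)+\ln j(\xi),\qquad V_a(\xi)=j(\xi)^{\mu/2}V(\xi^*),\qquad M_a(\xi)=j(\xi)^nM(\xi^*).
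\]
Note that $M_a=V_ae^{pU_a}$.

\begin{lemma}\label{refl}
For $\xi\in\Sigma_a$,
\begin{align}
V_a(\xi)-V(\xi)&=\frac1{\beta_n}\int_{\Sigma_a}\Big(\frac1{|\xi-\eta|^\mu}-\frac1{D^\mu}\Big)\big(e^{pU_a}-e^{pU}\big)(\eta)\,d\eta,\label{dV}\\
U_a(\xi)-U(\xi)&=\int_{\Sigma_a}\ln\frac D{|\xi-\eta|}\,(M_a-M)(\eta)\,d\eta.\label{dU}
\end{align}
Moreover,
\begin{equation}\label{gap}
\int_{\Sigma_a}h\,\big(e^{(n+1)U_a}-e^{(n+1)U}\big)=\frac2{\lam^2}\int_{\Sn}e^{(n+1)U}.
\end{equation}
\end{lemma}
\begin{proof}
Each identity is an application of \eqref{fold}. By \eqref{sys} and \eqref{dist},
\[
\beta_nV(\xi)=\int_{\Sigma_a}\Big(\frac{e^{pU}}{|\xi-\eta|^\mu}+\frac{e^{pU_a}}{D^\mu}\Big)d\eta,\qquad
\beta_nV_a(\xi)=\int_{\Sigma_a}\Big(\frac{e^{pU}}{D^\mu}+\frac{e^{pU_a}}{|\xi-\eta|^\mu}\Big)d\eta.
\]
Subtracting gives \eqref{dV}. Next, since $\int_{\Sn}M=2$,
\[
U_a(\xi)-U(\xi)=\int_{\Sn}\ln\frac{j(\xi)^{1/2}|\xi-\eta|}{|\xi^*-\eta|}\,M(\eta)\,d\eta.
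\]
By \eqref{dist}, this kernel equals $-\ln\frac D{|\xi-\eta|}$ at $\eta\in\Sigma_a$ and $+\ln\frac D{|\xi-\eta|}$ at $\eta^*$. This gives \eqref{dU}. Finally, $h(\eta^*)=-j(\eta)h(\eta)$, so the left-hand side of \eqref{gap} equals
\[
-\int_{\Sn}h\,e^{(n+1)U}=\frac2{\lam^2}\int_{\Sn}(1-a\cdot\eta)\,e^{(n+1)U}d\eta.
\]
Now \eqref{gap} follows from \eqref{center}.
\end{proof}

The right-hand side of \eqref{gap} is positive and does not depend on the direction of $a$. This turns a weak comparison into a uniformly strict one.

\begin{pro}\label{improve}
For every $\lam>0$ there is $\theta\in(0,1)$ with the following property. If $|a|^2=1+\lam^2$ and $U_a\ge U$ in $\Sigma_a$, then
\[
U_a-U\ge\theta\ln j\quad\text{in }\Sigma_a.
\]
\end{pro}
\begin{proof}
Below, $c$ denotes positive constants that may depend on $n,\mu,\lam$ and $U$, but not on $a,\xi,\eta$. Since $|a|-1\le|\xi-a|\le|a|+1$, we have $c\le j\le1/c$. Thus $U$ and $U_a$ take values in a bounded interval independent of $a$. Also $V\ge c$, by \eqref{sys}.

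By \eqref{dV}, $V_a\ge V$ in $\Sigma_a$. With the mean value theorem, this gives
\[
M_a-M\ge V\big(e^{pU_a}-e^{pU}\big)\ge c\,\big(e^{(n+1)U_a}-e^{(n+1)U}\big)\ge0\quad\text{in }\Sigma_a.
\]
For $\xi,\eta\in\Sigma_a$, the bounds $|\xi-\eta|\le2$ and $0<h<1$ give
\[
\ln\frac D{|\xi-\eta|}\ge\frac12\ln\Big(1+\frac{\lam^2}4h(\xi)h(\eta)\Big)\ge c\,h(\xi)h(\eta).
\]
Inserting both estimates in \eqref{dU} and using \eqref{gap}, we find $U_a-U\ge c\,h$ in $\Sigma_a$. It remains to note that $\ln j\le j-1=jh\le h/c$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Since $U$ is Lipschitz on $\Sn$, the number
\[
L=\sup_{\xi\ne\eta}\frac{2\sinh\frac12\big(U(\xi)-U(\eta)\big)}{|\xi-\eta|}\ge0
\]
is finite. Suppose that $L>0$. Set $\lam=1/L$, and take $\theta$ from Proposition \ref{improve}.

Let $|a|^2=1+\lam^2$ and $\xi\in\Sigma_a$, and write $j=j(\xi)$. Then $|\xi-\xi^*|=(j-1)|\xi-a|=\lam(j^{1/2}-j^{-1/2})$, that is,
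\begin{equation}\label{chord}
L\,|\xi-\xi^*|=2\sinh\frac{\ln j}2.
\end{equation}
The definition of $L$ now gives $U(\xi)-U(\xi^*)\le\ln j$. In other words, $U_a\ge U$ in $\Sigma_a$. Proposition \ref{improve} improves this to
\[
U(\xi)-U(\xi^*)\le(1-\theta)\ln j.
\]
Since $\sinh$ is increasing on $\R$, convex on $[0,\infty)$ and zero at $0$, \eqref{chord} yields
\begin{equation}\label{better}
2\sinh\frac{U(\xi)-U(\xi^*)}2\le(1-\theta)\,L\,|\xi-\xi^*|.
\end{equation}

Every ordered pair $(\xi,\eta)$ of distinct points of $\Sn$ occurs in \eqref{better}. Indeed, follow the ray from $\eta$ through $\xi$ until it reaches a point $a$ with $|a|^2=1+\lam^2$. Then $\eta=\xi^*$, and $\xi\in\Sigma_a$ because $|\xi-a|<|\eta-a|$. Taking the supremum in \eqref{better} gives $L\le(1-\theta)L$, a contradiction.

Hence $L=0$, and $U$ is a constant $U_0$. By \eqref{sys},
\[
2=\int_{\Sn}Ve^{pU}=\frac{|\Sn|}{\beta_n}\,I_\mu\,e^{2pU_0},
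\]
so $2e^{U_0}=c_{n,\mu}$. For the original solution this means
\[
u(x_0+\eps x)+\ln\eps=U_0+\ln\rho(x)=\ln\frac{c_{n,\mu}}{1+|x|^2},
\]
which is the asserted formula.
\end{proof}

\end{document}
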